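\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The theorems of Li--Tosatti and Hwang]{A short proof of the theorems of Li--Tosatti and Hwang on Lagrangian fibrations}
\author{Claude}
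\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Tosatti proved that, on the smooth base of a Lagrangian fibration of a compact hyperk\"ahler manifold, the positive part of the tangent bundle along a family of minimal rational curves is parallel for the special K\"ahler metric. We give a short proof, valid for rational curves of any degree, which rests on two elementary estimates: the metric is bounded below, and it has finite mass. The same two estimates show that the parallel subbundle descends to the base. Combined with the characterization of projective space by Cho--Miyaoka--Shepherd-Barron, this gives a short proof of Hwang's theorem that the base is projective space.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$, that is, a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. Let $f:X\to B$ be a holomorphic surjection with connected fibers onto a normal variety with $0<\dim B<2n$. By a theorem of Matsushita \cite{Ma}, $B$ has dimension $n$ and the smooth fibers are Lagrangian tori, and one calls $f$ a Lagrangian fibration. A smooth base is identified by the following result, due to Hwang \cite{Hw} for projective $X$ and to Greb--Lehn \cite{GL} in general:

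\begin{theorem}[Hwang]\label{hwang}
If $B$ is smooth, then $B\cong\PP^n$.
\end{theorem}

Other proofs were given by Bakker--Schnell \cite{BS}, using Hodge theory, and by Li--Tosatti \cite{LT}, using differential geometry together with one step from \cite{BS}. The complementary problem of showing that $B$ is smooth is treated in the recent preprint \cite{OAI}, see also \cite{Kim,Liu,Xu}. We will not touch on it, and we assume throughout that $B$ is smooth.

To state the main theorem of \cite{LT}, let $D\subset B$ be the set of critical values of $f$. Its complement $B^\circ$ carries a special K\"ahler metric $g_{\SK}$ and a flat real connection $\nabla^{\SK}$, see \cite{Fr}. Let $\cK$ be an irreducible component of the space of rational curves in $B$ that are not contained in $D$, with universal family $\rho:\cU\to\cK$ and evaluation map $\mu:\cU\to B$. As we will see, each member $\nu:\PP^1\to B$ of $\cK$ is free, which means that
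\begin{equation}\label{split}
\nu^*TB\cong\cO(a_1)\oplus\cdots\oplus\cO(a_k)\oplus\cO^{\oplus\ell},\qquad a_1\geq\cdots\geq a_k\geq 1.
\end{equation}
Let $\cK_0\subset\cK$ be the Zariski open set where $\ell$ takes its generic value. Over $\cK_0$ the summands of positive degree form a subbundle $\cV\subset\mu^*TB$ of rank $k$. Put $\cU^\circ=\rho^{-1}(\cK_0)\cap\mu^{-1}(B^\circ)$.

\begin{theorem}[Li--Tosatti]\label{main}
Over $\cU^\circ$, the subbundle $\cV$ is parallel for the pullback of the Chern connection of $g_{\SK}$, and also for the pullback of $\nabla^{\SK}$.
\end{theorem}

The first assertion is \cite[Theorem 1.3]{LT}, and the second is proved in \cite[\S 7]{LT}. There $\cK$ has minimal degree, $D$ may have to be enlarged, and one assumes for a contradiction that $B\not\cong\PP^n$. None of these restrictions is needed here.

The purpose of this note is to give short proofs of both theorems. We prove Theorem \ref{main} first, without using Theorem \ref{hwang}. Everything follows from two estimates, each proved in a few lines: $g_{\SK}$ is bounded below by a smooth metric on $B$, and it has locally finite mass, even after a ramified base change.

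Here is the idea. By the lower bound and the maximum principle, every holomorphic section of $\nu^*\Omega^1_B$ is $\nabla^{\SK}$-parallel. By finiteness of the mass, the converse holds on almost every curve of $\cK$. Since $\nabla^{\SK}$ is flat, the property of being parallel along the curves survives differentiation across them, and this is Theorem \ref{main}. It follows that $\cV$ comes from a parallel foliation on a finite cover $Z\to B$. If $\cK$ has minimal degree, the foliation is tangent to any ramification divisor, so two of its branches come together there. On the other hand, two parallel subbundles make a constant angle. These facts can be reconciled only by a metric of infinite mass. Hence $Z=B$, and Theorem \ref{hwang} follows quickly.

For comparison, the proof of Theorem \ref{main} in \cite{LT} uses the collapsing theory of Ricci-flat metrics, the nilpotent orbit theorem, Bakker's theorem \cite{Ba} that $f$ is isotrivial or of maximal variation, and an adaptation of the curvature arguments of Mok \cite{Mok}. The proof of Theorem \ref{hwang} in \cite{BS} uses Matsushita's computation of higher direct images \cite{Ma2}, canonical extensions of Hodge bundles, and Voisin's irreducibility theorem \cite{Vo}. Its hardest step is the descent from $Z$ to $B$, which involves the local monodromy of $f$ and the structure of the varieties swept out by minimal curves. We use none of these. Beyond standard complex analysis and algebraic geometry, we need only the basic properties of $B$ listed in \S\ref{notation} and, for Theorem \ref{hwang}, the characterization of $\PP^n$ in \cite{CMSB} on which \cite{BS} and \cite{LT} also rely.

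Section \ref{se2} recalls the construction of $g_{\SK}$, and Section \ref{se3} proves the two estimates. We study a single rational curve in Section \ref{se4}, and prove Theorems \ref{main} and \ref{hwang} in Sections \ref{se5} and \ref{se6}.

\begin{rmk}
The overall plan, to split the tangent bundle on a finite cover and then descend, comes from \cite{Hw,BS,LT}. The use of the lower bound with the maximum principle on $\PP^1$ is taken from \cite[\S 4]{LT}, where the resulting proof of freeness is credited to P\u{a}un. An $L^2$ extension of parallel sections appears in \cite[\S 6.2]{LT} for isotrivial $f$. The fact that the trivial summands in \eqref{split} correspond to the fixed part of the variation of Hodge structure is due to Bakker--Schnell \cite[\S 2]{BS}, for curves transverse to $D$. The geometry behind Lemma \ref{tangent} goes back to Araujo \cite{Ar} and Hwang \cite{Hw2,Hw}. What we add is the direct proof of the estimates, the use of almost every curve in place of an analysis near $D$, and the descent by means of Lemma \ref{angle}.
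\end{rmk}

\section{The special K\"ahler structure}\label{se2}

\subsection{Notation}\label{notation}
We write $X_b=f^{-1}(b)$, and we identify real and holomorphic tangent bundles in the usual way, denoting the complex structure by $J$. By results of Matsushita (see \cite[\S 1.2]{HM} for short proofs which do not assume $X$ projective), $B$ is a simply connected Fano manifold with
\begin{equation}\label{base}
\operatorname{Pic}(B)\cong\mathbb{Z},\qquad H^0(B,\Omega^j_B)=0\quad\text{for all } j>0.
\end{equation}
We fix K\"ahler forms $\omega_X$ on $X$ and $\omega_B$ on $B$, and let $\omega_E$ be the Euclidean form on $\mathbb{C}^n$. The letter $C$ denotes a positive constant which may change from line to line.

\subsection{The flat connection and the metric}
The material in the rest of this section is standard, cf.\ \cite[\S\S 1 and 3]{Fr}. We include the proofs, since the estimates will be read off from the construction.

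A covector $u\in T^*_bB$ determines a holomorphic section $\xi_u$ of $TX|_{X_b}$ by
\begin{equation}\label{ham}
\iota_{\xi_u}\sigma=f^*u.
\end{equation}
If $b\in B^\circ$ then, as $X_b$ is Lagrangian, the $\xi_u$ are exactly the translation invariant vector fields on the torus $X_b$. Their flows identify $X_b$, up to translation, with $T_b^*B/\Lambda_b$ for a lattice $\Lambda_b\cong H_1(X_b,\mathbb{Z})$. Flowing from a holomorphic section of $f$ over a small open set $U\subset B^\circ$ gives a local biholomorphism $T^*U\to f^{-1}(U)$, and the preimage of the section is the union of the lattices. So the lattices are locally spanned by holomorphic $1$-forms $\lambda_1,\dots,\lambda_{2n}$.

We let $\nabla^{\SK}$ be the flat connection on the real vector bundle underlying $\Omega^1_{B^\circ}$ for which the $\lambda_j$ are parallel. This is the Gauss--Manin connection on $H_1(X_b,\mathbb{R})$, and its dual under the pairing $\operatorname{Re}u(v)$ is the special K\"ahler connection on $TB^\circ$. Duals and pullbacks of a connection will be denoted by the same symbol. In general $\nabla^{\SK}$ does not commute with multiplication by $i$. However, if $u=\sum x_j\lambda_j$ is a holomorphic section, with $x_j$ real functions, then $\sum\ov{\de}x_j\otimes\lambda_j=0$, and so $\nabla^{\SK}u=\sum\de x_j\otimes\lambda_j$. In other words,
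\begin{equation}\label{CR}
\nabla^{\SK}_{J\eta}u=i\nabla^{\SK}_\eta u
\end{equation}
for all real tangent vectors $\eta$. The same holds for holomorphic sections of the pullback of $\Omega^1_{B^\circ}$ by any holomorphic map.

Let $Q_b$ be the average of $\omega_X|_{X_b}$ under translations. It is a flat K\"ahler form cohomologous to $\omega_X|_{X_b}$, which we view as an alternating real bilinear form on $T_b^*B$. The numbers $Q(\lambda_j,\lambda_{j'})$ are periods of the closed form $\omega_X$, so they are locally constant. Thus
\begin{equation}\label{Q}
\nabla^{\SK}Q=0,\qquad Q(iu,iu')=Q(u,u').
\end{equation}
We define a Hermitian metric on $\Omega^1_{B^\circ}$ by $|u|^2_{\SK}=Q(u,iu)$, and let $g_{\SK}$ be the dual metric on $TB^\circ$, with associated $(1,1)$-form $\omega_{\SK}$.

\begin{lemma}\label{fiber}
There is a constant $c>0$ such that on $B^\circ$
\[
\omega_{\SK}=c\,f_*(\sigma\wedge\ov{\sigma}\wedge\omega_X^{n-1}).
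\]
In particular, $g_{\SK}$ is K\"ahler.
\end{lemma}
\begin{proof}
Let $v\in T_bB^\circ$, choose a smooth $(1,0)$ lift $\ti{v}$ along $X_b$, and set $\theta_v=(\iota_{\ti{v}}\sigma)|_{X_b}$. By \eqref{ham} we have $\theta_v(\xi_u)=-u(v)$, so $\theta_v$ is the invariant holomorphic $1$-form given by the linear function $-v$ on $T_b^*B$. Since $\sigma|_{X_b}=0$ and $\theta_v$ is closed,
\[
\begin{split}
-i\,f_*(\sigma\wedge\ov{\sigma}\wedge\omega_X^{n-1})(v,\ov{v})
&=\int_{X_b}i\theta_v\wedge\ov{\theta_v}\wedge\omega_X^{n-1}\\
&=\int_{X_b}i\theta_v\wedge\ov{\theta_v}\wedge Q_b^{n-1}
=c_n|v|^2_{\SK}\int_{X_b}\omega_X^n,
\end{split}
\]
where $c_n>0$ depends only on $n$. The last integral is independent of $b$.
\end{proof}

The computation also shows that $g_{\SK}$ is a constant multiple of the Hodge metric on $H^{1,0}(X_b)\cong T_bB$. So up to a constant factor, which affects nothing, it is the special K\"ahler metric of \cite{Fr} and \cite[\S 2.2]{LT}.

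\begin{lemma}\label{chern}
The Chern connection of $g_{\SK}$ on $\Omega^1_{B^\circ}$ is given by
\[
\nabla u=\tfrac12\left(\nabla^{\SK}u-i\nabla^{\SK}(iu)\right).
\]
\end{lemma}
\begin{proof}
The right-hand side commutes with multiplication by $i$. By \eqref{Q} it is the average of two real connections that preserve $Q$, so it preserves the metric. By \eqref{CR} its $(0,1)$ part kills holomorphic sections.
\end{proof}

\section{Two estimates on the metric}\label{se3}

\subsection{The lower bound}
The first estimate is \cite[Proposition 3.1]{LT}, where it is obtained by a limit of Ricci-flat metrics. It can be seen directly from the definition of $Q$.

\begin{proposition}\label{lower}
There is $C>0$ such that $|u|^2_{\SK}\leq C|u|^2_{\omega_B}$ for all covectors $u$ on $B^\circ$. Equivalently, $\omega_{\SK}\geq C^{-1}\omega_B$.
\end{proposition}
\begin{proof}
Equation \eqref{ham} defines a bundle map $f^*\Omega^1_B\to TX$ on the whole compact manifold $X$, so $|\xi_u|^2_{\omega_X}\leq C|u|^2_{\omega_B}$ everywhere. By definition, $|u|^2_{\SK}$ is the mean value of $|\xi_u|^2_{\omega_X}$ on the torus $X_b$ with respect to Haar measure.
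\end{proof}

\subsection{Finiteness of the mass}

\begin{proposition}\label{mass}
Let $U\subset\mathbb{C}^n$ be a domain and $p:U\to B$ a holomorphic map with $p(U)\not\subset D$. Then $\tr_{\omega_E}p^*\omega_{\SK}\in L^1_{\rm loc}(U)$. In particular,
\[
\tau:=\tr_{\omega_B}\omega_{\SK}\in L^1(B).
\]
\end{proposition}
\begin{proof}
Let $U^\circ=p^{-1}(B^\circ)$. The fiber product $Y=U^\circ\times_BX$ is a complex manifold of dimension $2n$, and its closure in $U\times X$ is a union of irreducible components of the analytic set $U\times_BX$. By Lelong's theorem \cite{Le}, a pure-dimensional analytic set has locally finite volume. Hence $Y_K=Y\cap(K\times X)$ has finite volume for each compact $K\subset U$. By Lemma \ref{fiber},
\[
\int_{K\cap U^\circ}p^*\omega_{\SK}\wedge\omega_E^{n-1}
=c\int_{Y_K}\sigma\wedge\ov{\sigma}\wedge\omega_X^{n-1}\wedge\omega_E^{n-1},
\]
and this is finite because the integrand on the right is a smooth form on $U\times X$. For the last assertion, let $p$ run over coordinate charts of $B$.
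\end{proof}

\section{Rational curves and parallel sections}\label{se4}

\subsection{Rigidity along one curve}
Let $\nu:\PP^1\to B$ be a nonconstant holomorphic map whose image is not contained in $D$. Then $\Sigma=\nu^{-1}(B^\circ)$ is the complement of a finite set. A subharmonic function on $\Sigma$ which is bounded above extends subharmonically to $\PP^1$, and so is constant.

\begin{proposition}\label{rigid}
\mbox{}
\begin{itemize}
\item[(a)] Every $u\in H^0(\PP^1,\nu^*\Omega^1_B)$ is $\nabla^{\SK}$-parallel on $\Sigma$.
\item[(b)] If $\tau\circ\nu\in L^1(\PP^1)$, then every $\nabla^{\SK}$-parallel section of $\nu^*\Omega^1_B$ on $\Sigma$ extends to a holomorphic section on $\PP^1$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $u$ be any holomorphic section on $\Sigma$, and put $v=iu$ and $\vp=|u|^2_{\SK}=Q(u,v)$. Take a local coordinate $x+iy$, and denote covariant derivatives with respect to $\nabla^{\SK}$ by subscripts. By \eqref{CR} we have $u_y=iu_x$ and $v_y=iv_x$. Differentiating $\vp$, and multiplying both arguments of $Q$ by $i$ as \eqref{Q} allows, we get
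\begin{equation}\label{first}
\begin{split}
\vp_x&=Q(u_x,v)+Q(u,v_x)=Q(u,u_y)+Q(v,v_y),\\
\vp_y&=Q(u_y,v)+Q(u,v_y)=-Q(u,u_x)-Q(v,v_x).
\end{split}
\end{equation}
We differentiate once more. The mixed second derivatives cancel because $\nabla^{\SK}$ is flat, leaving
\begin{equation}\label{second}
\Delta\vp=\vp_{xx}+\vp_{yy}=2Q(u_x,u_y)+2Q(v_x,v_y)=2|u_x|^2_{\SK}+2|v_x|^2_{\SK}.
\end{equation}

(a) The function $\vp$ is subharmonic by \eqref{second} and bounded by Proposition \ref{lower}, so it is constant. Then \eqref{second} gives $u_x=0$, and $u_y=iu_x=0$.

(b) Let $u\neq 0$ be parallel. Locally it is a constant linear combination of the $\lambda_j$, so it is holomorphic and nowhere zero. In terms of the real inner product $\langle\alpha,\beta\rangle=Q(\alpha,i\beta)$, equations \eqref{first} become $\vp_x=\langle v,v_x\rangle$ and $\vp_y=-\langle iv,v_x\rangle$. The vectors $v$ and $iv$ are orthogonal and have squared length $\vp$, so
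\[
\vp_x^2+\vp_y^2\leq\vp\,|v_x|^2_{\SK}=\tfrac12\vp\Delta\vp.
\]
Therefore
\[
\Delta\left(-\frac1\vp\right)=\frac{\vp\Delta\vp-2(\vp_x^2+\vp_y^2)}{\vp^3}\geq 0.
\]
Being negative and subharmonic, $-1/\vp$ is constant. (This is a simple case of the theorem of the fixed part \cite{Sch}.) From $\omega_{\SK}\leq\tau\omega_B$ we now get
\[
|u|^2_{\omega_B}\leq(\tau\circ\nu)\,\vp\in L^1(\PP^1).
\]
A square integrable holomorphic function on a punctured disc has a removable singularity, so $u$ extends to $\PP^1$.
\end{proof}

\begin{corollary}\label{free}
The curve $\nu$ is free.
\end{corollary}
\begin{proof}
Otherwise $\nu^*\Omega^1_B$ has a summand of positive degree, and hence a nonzero section that vanishes at some point of $\Sigma$. Such a section cannot be parallel.
\end{proof}

So $\nu^*TB$ splits as in \eqref{split}. The derivative $d\nu:\cO(2)\to\nu^*TB$ is nonzero, so $a_1\geq2$, and it takes values in the sum of the positive summands. The space $H^0(\PP^1,\nu^*\Omega^1_B)$ has dimension $\ell$, and at each point its elements span the annihilator of that sum.

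\subsection{Families of curves}\label{families}
By the space of rational curves we mean the normalized space $\mathrm{RatCurves}^n(B)$ of \cite[II.2.11]{Kol}. The curves not contained in $D$ form an open subset, and $\cK$ is a component of this subset. All its members are free by Corollary \ref{free}, and we have the following standard facts \cite[\S\S II.1--II.3]{Kol}.

\begin{itemize}
\item[(K1)] $\cK$ is a smooth quasiprojective variety, $\rho$ is a $\PP^1$-bundle, and $\mu$ is a submersion at every point of $\cU$, including those over $D$.
\item[(K2)] For a member $\nu$ of $\cK$, the space of maps $\PP^1\to B$ sending $0$ to $\nu(0)$ is smooth at $\nu$. Its tangent space there consists of the sections of $\nu^*TB$ that vanish at $0$.
\item[(K3)] Suppose that $\cK$ has minimal anticanonical degree among rational curves not contained in $D$. Then for $b\in B^\circ$ the subvariety $\cK_b\subset\cK$ of curves through $b$ is compact.
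\end{itemize}

We recall the reason for (K3). A limit of curves in $\cK_b$ is a cycle with rational components, one of which contains $b$ and so is not contained in $D$. By minimality this component accounts for the whole degree. As $-K_B$ is ample, the cycle is reduced and irreducible.

\section{The parallel subbundle of \texorpdfstring{$\mu^*TB^\circ$}{TB}}\label{se5}

From now on $k$ and $\ell$ denote the values taken on $\cK_0$. By Grauert's theorem, $\rho_*\mu^*\Omega^1_B$ is locally free of rank $\ell$ on $\cK_0$ and commutes with base change. Hence $\cV^\sharp=\rho^*\rho_*\mu^*\Omega^1_B$ is an algebraic subbundle of $\mu^*\Omega^1_B$ over $\rho^{-1}(\cK_0)$, and $\cV$ is its annihilator.

\begin{proof}[Proof of Theorem \ref{main}]
Let $S\subset\cK_0$ be a small ball. Write $\rho^{-1}(S)=S\times\PP^1$ and $\nu_s=\mu(s,\cdot)$, and choose a holomorphic frame $u_1,\dots,u_\ell$ of $\cV^\sharp$ on $S\times\PP^1$. Since $\mu$ is a submersion, Proposition \ref{mass} shows that $\tau\circ\mu$ is locally integrable on $S\times\PP^1$. By Fubini's theorem, $\tau\circ\nu_s\in L^1(\PP^1)$ for almost every $s$.

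Let $u$ be one of the sections $u_j$ or $iu_j$. Proposition \ref{rigid} (a) gives $\nabla^{\SK}_\eta u=0$ for every real coordinate vector field $\eta$ on $\PP^1$. If $\zeta$ is a real coordinate vector field on $S$, then by flatness
\[
\nabla^{\SK}_\eta\nabla^{\SK}_\zeta u=\nabla^{\SK}_\zeta\nabla^{\SK}_\eta u=0.
\]
So $\nabla^{\SK}_\zeta u$ restricts to a parallel section on $\nu_s^{-1}(B^\circ)$ for every $s$. For almost every $s$, Proposition \ref{rigid} (b) shows that this section extends to an element of $H^0(\PP^1,\nu_s^*\Omega^1_B)$, so it takes values in $\cV^\sharp$. By continuity, it takes values in $\cV^\sharp$ for all $s$.

The sections $u_j,iu_j$ form a real frame of $\cV^\sharp$, so $\cV^\sharp$ is preserved by $\nabla^{\SK}$. As $\cV^\sharp$ is a complex subbundle, Lemma \ref{chern} shows that it is also preserved by $\nabla$. Its annihilator $\cV$ is then preserved by both dual connections.
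\end{proof}

\section{Descending to the base and Hwang's Theorem}\label{se6}

Since $B$ is Fano, it is covered by rational curves \cite{Mor}. In this section we choose $\cK$ of minimal anticanonical degree among rational curves not contained in $D$. Our goal is to show that $\cV$ is pulled back from $B$.

\subsection{A foliation on a finite cover}
The subbundle $\cV$ defines a morphism from $\cU^\circ$ to the Grassmann bundle $\mathrm{Gr}(k,TB)$. A pullback connection is trivial along the fibers of $\mu$, so by Theorem \ref{main} this morphism is constant on each of the finitely many connected components of a fiber of $\mu|_{\cU^\circ}$. The closure $Z_0$ of its image is therefore an irreducible variety, dominant and generically finite over $B$.

Let $p:Z\to B$ be the normalization of $B$ in the field $\mathbb{C}(Z_0)\subset\mathbb{C}(\cU)$. Then $p$ is finite, and since $\cU$ is normal there is a morphism
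\[
\ti{\mu}:\cU\to Z,\qquad p\circ\ti{\mu}=\mu,
\]
defined on all of $\cU$. Choose a dense Zariski open subset $Z^\circ$ of $Z$, contained in $\ti{\mu}(\cU^\circ)$, on which $p$ is \'etale and the birational map $Z\dashrightarrow Z_0$ is an open embedding. The tautological bundle gives an algebraic subbundle $W\subset p^*TB|_{Z^\circ}=TZ^\circ$ with the following properties:
\begin{itemize}
\item[(W1)] $\ti{\mu}^*W=\cV$ on $\cU^\circ\cap\ti{\mu}^{-1}(Z^\circ)$.
\item[(W2)] If $z,z'\in Z^\circ$ are distinct and $p(z)=p(z')$, then $dp(W_z)\neq dp(W_{z'})$.
\end{itemize}
The open set in (W1) maps submersively onto $Z^\circ$, so Theorem \ref{main} shows that $W$ is parallel for the Chern connection of $p^*g_{\SK}$. This connection is torsion-free by Lemma \ref{fiber}, and hence $W$ is integrable.

\begin{proposition}\label{descent}
The map $p:Z\to B$ is an isomorphism.
\end{proposition}

Suppose that it is not. Since $B$ is simply connected, $p$ is not \'etale, and by purity of the branch locus it is ramified along some prime divisor. At a general point of this divisor $Z$ is smooth and $W$ extends to a subbundle of $TZ$, since both properties hold outside a subset of codimension at least two. We can thus choose a coordinate polydisc $U\subset Z$ centered at such a point, and coordinates on $B$, so that $W$ is an integrable subbundle of $TU$ and
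\[
p(w_1,\dots,w_n)=(w_1^m,w_2,\dots,w_n),\qquad m\geq2.
\]
Let $R=\{w_1=0\}\subset U$ and $\gamma(w)=(e^{2\pi i/m}w_1,w_2,\dots,w_n)$. We reach a contradiction in two steps.

\subsection{Tangency to the ramification divisor}

\begin{lemma}\label{tangent}
We have $W|_R\subset TR$.
\end{lemma}
\begin{proof}
Otherwise $W$ is transverse to $R$ at some point. In a foliation chart $U'\subset U$ around that point, the plaques that meet $R$ cover a nonempty open set. So there is a plaque $L$, a connected $k$-dimensional manifold, which meets $R$ and contains a point $z\in Z^\circ$. Let $b=p(z)\in B^\circ$ and
\[
P=\ti{\mu}\left(\rho^{-1}(\cK_b)\right).
\]
By (K3), $P$ is a closed subvariety of $Z$. It is disjoint from $R$, because $d\mu=dp\circ d\ti{\mu}$ is surjective everywhere by (K1), while $dp$ is not surjective at points of $R$. We will show that $L\subset P$, which is absurd.

Choose a point of $\cU^\circ$ that maps to $z$, and parametrize the fiber of $\rho$ through it so that this point is $0\in\PP^1$. This gives a member $\nu$ of $\cK_0$ with $\nu(0)=b$. Let $\{\nu_s\}_{s\in S}$ be a small ball around $\nu$ in the space of maps in (K2). The $\nu_s$ parametrize members of $\cK_0\cap\cK_b$, so $\ti{\mu}$ lifts them to a holomorphic family of maps $\ti{\nu}_s:\PP^1\to P$. Since $p$ is finite, $\ti{\nu}_s(0)=z$ for all $s$.

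After shrinking $S$, there is a disc $\mathbb{D}\subset\PP^1$ around $0$ with $\ti{\nu}_s(\mathbb{D})\subset U'\cap Z^\circ$ for all $s$. Since $d\nu_s$ takes values in $\cV$, these discs are tangent to $W$ by (W1), and so they lie in $L$. Fix $y\in\mathbb{D}\setminus\{0\}$. By \eqref{split}, the values at $y$ of the sections of $\nu^*TB$ that vanish at $0$ form a space of dimension $k$. By (K2), the map
\[
S\to L,\qquad s\mapsto\ti{\nu}_s(y),
\]
is therefore a submersion at the center of $S$. Its image lies in $P$, so the analytic subset $P\cap L$ of $L$ has an interior point. Hence $P\cap L=L$.
\end{proof}

\subsection{The angle between two branches}

\begin{lemma}\label{angle}
We have $\gamma_*W=W$ on $U$.
\end{lemma}
\begin{proof}
Write $g=p^*g_{\SK}$ and $W'=\gamma_*W$. Let $U^*$ be the set of $z\in U$ such that both $z$ and $\gamma^{-1}(z)$ lie in $Z^\circ$. It is the complement of a proper analytic subset, so it is connected and has full measure. Since $\gamma$ is an isometry of $g$, both $W$ and $W'$ are parallel on $U^*$. By parallel transport, the number
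\[
\delta=\max_{0\neq\xi\in W_z}\frac{\operatorname{dist}_g(\xi,W'_z)}{|\xi|_g}
\]
is independent of $z\in U^*$. We must show that $\delta=0$.

Let $e_1,\dots,e_k$ be a holomorphic frame of $W$ near the origin, and consider the vector fields $\xi=\sum c_je_j$, with $c$ a constant unit vector in $\mathbb{C}^k$. By Lemma \ref{tangent} they are tangent to $R$. This has two consequences, which hold uniformly in $c$ at all points of $U^*$ close to the origin. First, $dp$ is injective on $TR$, so $|dp(\xi)|_{\omega_B}$ is bounded away from zero, and Proposition \ref{lower} gives
\[
|\xi|^2_g\geq C^{-1}.
\]
Second, $\gamma$ is the identity on $R$, so the holomorphic vector field $\xi-\gamma_*\xi$ vanishes on $R$ and is divisible by $w_1$. Since $\gamma_*\xi$ is a section of $W'$,
\[
\operatorname{dist}_g(\xi,W')^2\leq|\xi-\gamma_*\xi|^2_g\leq C|w_1|^2\tr_{\omega_E}p^*\omega_{\SK}.
\]
At each point we choose $c$ so that $\xi$ attains the maximum defining $\delta$, and obtain
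\[
\tr_{\omega_E}p^*\omega_{\SK}\geq\frac{\delta^2}{C|w_1|^2}.
\]
The left-hand side is integrable near the origin by Proposition \ref{mass}, and $|w_1|^{-2}$ is not. So $\delta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
For $z\in U^*\setminus R$, the points $z$ and $z'=\gamma^{-1}(z)$ of $Z^\circ$ are distinct and have the same image in $B$. Lemma \ref{angle} and the identity $p\circ\gamma=p$ give $dp(W_z)=dp(W_{z'})$, contradicting (W2).
\end{proof}

\subsection{Conclusion}
We use the following characterization of projective space \cite[Corollary 0.4(11)]{CMSB}:

\begin{theorem}[Cho--Miyaoka--Shepherd-Barron]\label{cmsb}
Let $M$ be a uniruled projective manifold of dimension $n$, and $E\subsetneq M$ a closed algebraic subset. If every rational curve in $M$ not contained in $E$ has anticanonical degree at least $n+1$, then $M\cong\PP^n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{hwang}]
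By Proposition \ref{descent}, $W$ is an algebraic subbundle of $TB$ over a dense open set $Z^\circ\subset B$. It extends to a subbundle over an open set $B'$ whose complement has codimension at least two. Let $W^\sharp\subset\Omega^1_{B'}$ be its annihilator, which has rank $\ell$.

Since $\mu$ is a submersion, $\mu^{-1}(B\setminus B')$ has codimension at least two in $\cU$, and so does not dominate $\cK$. Hence a general member $\nu$ of $\cK_0$ lies in $B'$ and meets $Z^\circ$. By (W1), the subbundles $\nu^*W^\sharp$ and $\cV^\sharp$ of $\nu^*\Omega^1_B$ agree on a dense subset of $\PP^1$, and so everywhere. Thus $\nu^*W^\sharp\cong\cO^{\oplus\ell}$, and $\det W^\sharp$ has degree zero on $\nu$.

By \eqref{base}, the group $\operatorname{Pic}(B')=\operatorname{Pic}(B)$ is generated by an ample line bundle, so $\det W^\sharp$ is trivial. The inclusion $\det W^\sharp\subset\Omega^\ell_{B'}$ then gives a nonzero holomorphic $\ell$-form on $B'$, which extends to $B$ by Hartogs' theorem. Using \eqref{base} again, we conclude that $\ell=0$.

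In \eqref{split} we therefore have $k=n$, and since $a_1\geq 2$, the anticanonical degree of $\nu$ is $a_1+\dots+a_n\geq n+1$. This degree is minimal among rational curves not contained in $D$, so $B\cong\PP^n$ by Theorem \ref{cmsb}.
\end{proof}

\end{document}
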